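\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Will}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathbf V}

\numberwithin{equation}{section}

\title{An Elementary Proof of the Unique Finite-Time Limit\\
for the M\"obius-Invariant Willmore Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

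\begin{document}
\maketitle

\begin{abstract}
Ahmedou and Jakob proved that a uniformly nonumbilic M\"obius-invariant
Willmore flow of tori in the three-sphere has a unique integral-varifold
limit at every finite endpoint. We give an elementary proof of their
theorem, with the same constants. One integration by parts shows that
the varifolds themselves form a Cauchy family, with an explicit rate.
Integrality of the limit follows by counting sheets over coordinate
planes. Allard's compactness and rectifiability theorems are not used.
\end{abstract}

\section{Introduction and main results}

\subsection{The Willmore functional and the M\"obius-invariant flow}

An endpoint theorem for a geometric flow has to show that the whole
trajectory converges, and that its limit is still a surface in a
generalized sense. For the flow considered here, both facts have so far
been obtained through the general compactness theory of varifolds. We
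derive them directly from the fact that the Willmore energy of a torus
controls the derivative of its Gauss map.

Let $F\colon\Sigma\to\Sph^3\subset\R^4$ be an immersed torus with area
measure $\mu$, trace mean-curvature vector $H$ in $\Sph^3$, and
trace-free second fundamental form $A^0$. The Willmore energy and the
M\"obius-invariant Willmore flow (MIWF) are given by
\begin{equation}\label{eq:miwf}
 \Will(F)=\int_\Sigma\Bigl(1+\frac14|H|^2\Bigr)\dd\mu,
 \qquad
 \partial_tF=-|A^0|^{-4}\nabla_{L^2}\Will(F).
\end{equation}
Jakob established short-time existence for umbilic-free initial data
\cite{JakobShortTime}. For initial energy at most $8\pi$ he described
the subsequential limits at the maximal time \cite[Theorem~1.1]{Jakob}.
Ahmedou and Jakob \cite{AJUnique,AJ} then showed that, under uniform
nonumbilicity and at any energy, a finite-time limit does not depend on
the sequence of times.

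\subsection{Finite-time geometric endpoints}

The following is \cite[Theorem~1.1]{AJ}. The notation is fixed in
Section~\ref{sec:setting}.

\begin{theorem}[Unique finite-time limit]\label{thm:main}
Let $\Sigma$ be a compact torus, let $0<T<\infty$, and let
$F\colon[0,T)\times\Sigma\to\Sph^3$ be a smooth MIWF with
$|A^0|^2\geq c_0>0$ on $(0,T)\times\Sigma$. Denote by $\mu_t$ the area
measure of $F_t=F(t,\cdot)$, by $\Var_t$ its varifold in $\R^4$, counted
with multiplicity, and by $\lambda_t=(F_t)_\#\mu_t$ the weight of
$\Var_t$. Put $W(t)=\Will(F_t)$, $W_T=\lim_{t\nearrow T}W(t)$, and
\[
 \varepsilon(s):=\frac{2\sqrt{W(s)}}{c_0}
 \sqrt{(T-s)\bigl(W(s)-W_T\bigr)}.
\]
Then, with no reparametrization or M\"obius normalization, $\Var_t$
converges weakly as $t\nearrow T$ to a unique integral two-varifold
$\Var_T$, which may be zero. The measures $\mu_t$ converge in total
variation to a finite nonnegative Radon measure $\mu_T$, and $\lambda_t$
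converges to $\lambda_T=\lVert\Var_T\rVert$ in the bounded-Lipschitz
distance, with
\begin{equation}\label{eq:main-rates}
 \lVert\mu_T-\mu_s\rVert_{\TV}\leq\varepsilon(s),
 \qquad d_{\BL}(\lambda_T,\lambda_s)\leq\varepsilon(s)
 \qquad(0<s<T).
\end{equation}
The limit has a generalized Euclidean mean curvature
$H^{\R^4}_{\Var_T}\in L^2(\lambda_T;\R^4)$, and
\begin{equation}\label{eq:main-curvature}
 \frac14\int|H^{\R^4}_{\Var_T}|^2\dd\lambda_T\leq W_T.
\end{equation}
\end{theorem}

Our proof also gives a rate for the varifolds themselves. With planes
regarded as projection matrices, there is an absolute constant $C$ such
that
\begin{equation}\label{eq:varifold-rate}
 |\Var_T(\Phi)-\Var_s(\Phi)|
 \leq C\lVert\Phi\rVert_{C^2}\,\varepsilon(s)
 \qquad\text{for }\Phi\in C_c^2(\R^4\times\R^{4\times4}).
\end{equation}

\subsection{Relation to earlier proofs}

The argument of \cite{AJUnique,AJ}, used for the classical flow in
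\cite{AJHopf}, estimates only the area measures and the weights.
Allard's integral compactness theorem \cite[6.4]{Allard} supplies
integral cluster varifolds. A blow-up argument shows that a rectifiable
varifold is determined by its weight, and a subsequence argument gives
full convergence. Thus convergence and integrality both depend on
Allard's theorem, and through it on the monotonicity formula and the
rectifiability theorem.

That argument uses only the mean curvature. By Gauss--Bonnet, however,
the whole second fundamental form is bounded in $L^2$, and this
simplifies the proof in two independent ways. First, the transport
estimate extends to test functions of the tangent plane
(Proposition~\ref{prop:transport}). Convergence is then immediate, and
there are no cluster varifolds to compare. Second, the weighted number
of sheets over a coordinate plane is bounded in $W^{1,1}$. Integrality
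then reduces to two textbook facts about Sobolev functions on $\R^2$
(Lemma~\ref{lem:integral}). No monotonicity formula, density bound, or
blow-up occurs.

The two estimates \eqref{eq:main-rates} and the duality argument for
\eqref{eq:main-curvature} are those of Ahmedou and Jakob, who trace the
area estimate to \cite[Lemma~D.6]{DMSS}. We include their short proofs.
Formula~\eqref{eq:transport} is the classical first variation of an
anisotropic area, written in $\Sph^3$. The statement of
Lemma~\ref{lem:integral} is a special case of Allard's theorem, and our
direct proof of it draws on known ideas. Rectifiability of currents and
chains is detected by zero-dimensional slices in the work of White
\cite{White} and Ambrosio--Kirchheim \cite{AmbrosioKirchheim}; the latter
uses a $BV$ estimate for slices going back to Jerrard--Soner
\cite{JerrardSoner}. Strong convergence of projected multiplicities is
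used to prove integrality by Allard \cite{AllardIntegrality} and De Rosa
\cite[Theorem~4.1]{DeRosa}. Integration by parts against functions of the
tangent plane underlies Hutchinson's curvature varifolds
\cite{Hutchinson}; see also \cite{AGP}.

\subsection{Organization}

Section~\ref{sec:setting} records the conventions and the standard facts
that we use. Section~\ref{sec:transport} contains the transport estimate.
Section~\ref{sec:unique} proves the integrality lemma and
Theorem~\ref{thm:main}.

\section{Setting, conventions, and assumptions}\label{sec:setting}

Let $F$ be as in Theorem~\ref{thm:main}. Choose a unit normal $N$ in
$\Sph^3$, smooth in space and time, and write $H=hN$ and
$\partial_tF=vN$. We often omit the index $t$. Equation~\eqref{eq:miwf}
and the nonumbilicity assumption give
\begin{equation}\label{eq:dissipation}
 -W'(t)=\int_\Sigma|A^0|^4v^2\dd\mu_t\geq c_0^2\int_\Sigma v^2\dd\mu_t.
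\end{equation}
The Euclidean mean-curvature vector is $H^{\R^4}=hN-2F$. For
$Y\in C^1(\Sigma;\R^4)$ put $\Div Y=\langle\mathrm dY,\mathrm dF\rangle$,
using the induced metric. The divergence theorem reads
\begin{equation}\label{eq:divergence}
 \int_\Sigma\Div Y\dd\mu=-\int_\Sigma\langle H^{\R^4},Y\rangle\dd\mu.
\end{equation}
Let $A$ be the second fundamental form in $\Sph^3$, and set
\[
 e:=\bigl(|\mathrm dF|^2+|\mathrm dN|^2\bigr)^{1/2}=(2+|A|^2)^{1/2}.
\]
The Gauss curvature satisfies $2K=2+h^2-|A|^2$, so $e^2=4+h^2-2K$.
Since $\int K\dd\mu=0$, every immersed torus in $\Sph^3$ satisfies
\begin{equation}\label{eq:gauss-bonnet}
 \int_\Sigma e^2\dd\mu=\int_\Sigma(4+h^2)\dd\mu
 =\int_\Sigma|H^{\R^4}|^2\dd\mu=4\Will(F).
\end{equation}

We identify a plane in the Grassmannian $G(4,2)$ with the orthogonal
projection onto it. The tangent plane of $F$ is then
$P=I-F\otimes F-N\otimes N$. A two-varifold $V$ is a Radon measure on
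$\R^4\times G(4,2)$, its weight $\lVert V\rVert$ is its projection to
$\R^4$, and $\rightharpoonup$ denotes convergence against compactly
supported continuous functions. The varifold of $F_t$ is
\[
 \Var_t(\Phi)=\int_\Sigma\Phi(F_t,P_t)\dd\mu_t.
\]
The first variation of $V$ is
$\delta V(X)=\int\operatorname{tr}(S\,DX(\xi))\dd V(\xi,S)$ for
$X\in C_c^1(\R^4;\R^4)$. A generalized mean curvature is a field with
$\delta V(X)=-\int\langle H_V^{\R^4},X\rangle\dd\lVert V\rVert$ for all
such $X$. As in \cite{AJ}, $d_{\BL}(\alpha,\beta)$ is the supremum of
$|\alpha(\varphi)-\beta(\varphi)|$ over all $\varphi\in C^1(\Sph^3)$ with
$\lVert\varphi\rVert_{C^1}:=\lVert\varphi\rVert_\infty
+\lVert\nabla\varphi\rVert_\infty\leq1$.

For a Borel subset $M$ of a $C^1$ surface in $\R^4$, let $\mathbf v(M)$
be the varifold $\Phi\mapsto\int_M\Phi(\xi,T_\xi M)\dd\mathcal H^2$. A
varifold is \emph{integral} if it is a countable sum
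$\sum_i\mathbf v(M_i)$, repetitions being allowed. This is the usual
notion, with rectifiable carrier $\bigcup_iM_i$ and integer multiplicity
$\sum_i\mathbf 1_{M_i}$.

Besides the area formula and the Riesz representation theorems, we use
the following two facts \cite[Sections~4.6 and~6.6]{EvansGariepy}.
\begin{itemize}
 \item \emph{Rellich's theorem.} A bounded sequence in $W^{1,1}(\R^2)$
 with supports in a fixed disc has a subsequence converging in $L^1$.
 \item \emph{The Lusin property.} If $f\in W^{1,1}(\R^2)$ and $\delta>0$,
 there is $\tilde f\in C^1(\R^2)$ with $(f,Df)=(\tilde f,D\tilde f)$
 outside a set of Lebesgue measure less than $\delta$.
\end{itemize}

\section{Intrinsic and varifold estimates}\label{sec:transport}

\begin{proposition}[Transport estimate]\label{prop:transport}
Under the hypotheses of Theorem~\ref{thm:main}, let $0<s<t<T$,
$\varphi\in C^1(\Sph^3)$, and $\Phi\in C_c^2(\R^4\times\R^{4\times4})$.
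Then, with an absolute constant $C$,
\begin{align}
 \lVert\mu_t-\mu_s\rVert_{\TV}&\leq\varepsilon(s),\label{eq:tv}\\
 |\lambda_t(\varphi)-\lambda_s(\varphi)|
 &\leq\lVert\varphi\rVert_{C^1}\,\varepsilon(s),\label{eq:bl}\\
 |\Var_t(\Phi)-\Var_s(\Phi)|
 &\leq C\lVert\Phi\rVert_{C^2}\,\varepsilon(s).\label{eq:var}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:dissipation}, \eqref{eq:gauss-bonnet}, the monotonicity of
$W$, and Cauchy--Schwarz on $(s,T)\times\Sigma$,
\begin{equation}\label{eq:spacetime}
 \int_s^T\!\!\int_\Sigma|v|\sqrt{4+h^2}\dd\mu_r\dd r\leq\varepsilon(s),
 \qquad
 \int_s^T\!\!\int_\Sigma|v|\,e\dd\mu_r\dd r\leq\varepsilon(s).
\end{equation}
The first bound gives \eqref{eq:tv} and \eqref{eq:bl}, because
\[
 \partial_t\dd\mu_t=-hv\dd\mu_t,\qquad
 \frac{\mathrm d}{\mathrm dt}\lambda_t(\varphi)
 =\int_\Sigma v\bigl(\langle\nabla\varphi(F),N\rangle
   -h\varphi(F)\bigr)\dd\mu_t.
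\]

For \eqref{eq:var}, put
$\Psi(\xi,\nu)=\Phi(\xi,I-\xi\otimes\xi-\nu\otimes\nu)$ on
$\R^4\times\R^4$. We evaluate $\Psi$ and its partial gradients
$\Psi_\xi,\Psi_\nu$ at $(F,N)$, so that $\Var_t(\Phi)=\int\Psi\dd\mu_t$.
Differentiating $|N|^2=1$, $\langle N,F\rangle=0$, and
$\langle N,\mathrm dF\rangle=0$ in time gives $\partial_tN=-\nabla v-vF$.
Hence
\begin{align}
 \frac{\mathrm d}{\mathrm dt}\Var_t(\Phi)
 &=\int_\Sigma\bigl(v\langle\Psi_\xi,N\rangle-hv\Psi
     -\langle\Psi_\nu,\nabla v+vF\rangle\bigr)\dd\mu_t\notag\\
 &=\int_\Sigma v\bigl(\langle\Psi_\xi,N\rangle-h\Psi+\Div\Psi_\nu
     +\langle\Psi_\nu,hN-3F\rangle\bigr)\dd\mu_t,\label{eq:transport}
\end{align}
where the second line uses \eqref{eq:divergence} with $Y=v\Psi_\nu$. By
the chain rule and $|h|\leq\sqrt2\,e$, the factor multiplying $v$ is at
most $C\lVert\Phi\rVert_{C^2}\,e$ in absolute value. The second bound in
\eqref{eq:spacetime} now gives \eqref{eq:var}.
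\end{proof}

\section{Proof of the unique-limit theorem}\label{sec:unique}

\begin{lemma}[Integrality by counting sheets]\label{lem:integral}
Let $F_j\colon\Sigma\to\Sph^3$ be smooth immersions of a torus with
$\sup_j\Will(F_j)<\infty$. If their varifolds $V_j$ converge weakly to
$V$, then $V$ is integral.
\end{lemma}

\begin{proof}
The restriction of $\mathbf v(M)$ to a Borel subset of
$\R^4\times G(4,2)$ has the form $\mathbf v(M')$ with $M'\subset M$. It
therefore suffices to cover $V$-almost all of $\R^4\times G(4,2)$ by
countably many Borel sets on which $V$ is integral, since these sets can
then be made disjoint.

Every two-plane is a graph over one of the six coordinate planes. Fix
one of them, write $\xi=(y,z)\in\R^2\times\R^2$, and let $O$ be the open
set of pairs $(\xi,S)$ for which $S$ is the graph of a matrix
$p\in\R^{2\times2}$. We need only consider $V\llcorner O$. On $O$ we use
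the coordinates
\[
 (y,w)\in\R^2\times\R^6,\qquad w=(z,p),
\]
and we put $J(w)=\sqrt{\det(I+p^Tp)}\geq1$.

\smallskip
\emph{Step 1: the counting functions.}
Let $\Sigma_j=(F_j,P_j)^{-1}(O)$, and let $y_j$ and $w_j=(z_j,p_j)$ be
the coordinates of $(F_j,P_j)$ on this open set. Then
$y_j\colon\Sigma_j\to\R^2$ is a local diffeomorphism. We write $D$ for
differentiation in this local coordinate, so that $Dz_j=p_j$. For Borel
functions $b\geq0$ the area formula gives
\begin{equation}\label{eq:area}
 \int_{\R^2}\sum_{x\in y_j^{-1}(y)}b(x)\dd y
 =\int_{\Sigma_j}\frac{b}{J(w_j)}\dd\mu_j\leq\int_{\Sigma_j}b\dd\mu_j.
\end{equation}
For $\psi\in C_c(\R^6)$ define
\[
 u_j[\psi](y):=\sum_{x\in y_j^{-1}(y)}\psi(w_j(x)).
\]
This function vanishes for $|y|>1$. The set $w_j^{-1}(\spt\psi)$ is
compact, being the preimage in $\Sigma$ of the compact subset
$\{|y|\leq1\}\times\spt\psi$ of $O$. Near each $y$, the sum therefore
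runs over finitely many smooth local inverses of $y_j$. For
$\psi\in C_c^1$ it can be differentiated term by term.

On $w_j^{-1}(\spt\psi)$ the slope $p_j$ is bounded, and so are the
inverse of $\mathrm dy_j$ and the differential of the coordinate map
$(\xi,S)\mapsto w$. Since $|\mathrm dF_j|+|\mathrm dP_j|\leq Ce_j$, we
obtain
\begin{equation}\label{eq:sheet}
 |Dw_j|\leq C_\psi e_j\qquad\text{on }w_j^{-1}(\spt\psi).
\end{equation}
Here and below $C_\psi$ is independent of $j$. By \eqref{eq:area},
\eqref{eq:sheet}, and \eqref{eq:gauss-bonnet}, the sequence $u_j[\psi]$
is bounded in $W^{1,1}(\R^2)$ for each $\psi\in C_c^1(\R^6)$.

\smallskip
\emph{Step 2: the limiting slices.}
For $k\in\mathbb N$ choose $0\leq\chi_k\in C_c^1(\R^6)$ equal to one on
$\{|w|\leq k\}$. By Rellich's theorem, along a diagonal subsequence,
$u_j[\chi_kq]$ converges in $L^1$ and almost everywhere for every $k$
and every polynomial $q$ with rational coefficients. Given
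$\psi\in C_c(\R^6)$, fix $k$ with $\psi=\chi_k\psi$. For each $\delta>0$
there is such a $q$ with $|\psi-\chi_kq|\leq\delta\chi_k$, and hence
\[
 |u_j[\psi]-u_j[\chi_kq]|\leq\delta\,u_j[\chi_k].
\]
Thus $u_j[\psi]$ converges to a function $u[\psi]$, both in $L^1$ and
pointwise outside a Borel null set that does not depend on $\psi$.

For $y$ outside this set, the measures
$\sum_{x\in y_j^{-1}(y)}\delta_{w_j(x)}$ converge weakly to a Radon
measure $\sigma_y$ on $\R^6$, with $\sigma_y(\psi)=u[\psi](y)$. In each
ball they consist of a bounded number of unit point masses. By
Bolzano--Weierstrass, $\sigma_y$ is a locally finite sum of point masses
with positive integer weights. Put $\sigma_y=0$ on the null set.
For $\zeta\in C_c(\R^2)$, formula \eqref{eq:area} gives
$V_j(\zeta(y)\psi(w))=\int\zeta\,u_j[J\psi]\dd y$. Such products
determine a Radon measure on $O$, so in the limit
\begin{equation}\label{eq:slices}
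 \mathrm dV(y,w)=J(w)\dd\sigma_y(w)\dd y\qquad\text{on }O.
\end{equation}

\smallskip
\emph{Step 3: heights and slopes.}
Let $\psi\in C_c^1(\R^6)$. The product rule, $Dz_j=p_j$, $|z_j|\leq1$,
and \eqref{eq:sheet} give
\[
 \bigl|Du_j[z\psi]-u_j[p\psi]\bigr|(y)
 \leq C_\psi\sum_{x\in y_j^{-1}(y)}|D\psi|(w_j(x))\,e_j(x).
\]
Test with $\zeta\in C_c^1(\R^2)$. Cauchy--Schwarz, \eqref{eq:area} with
$b=e_j^2$, and \eqref{eq:gauss-bonnet} yield
\[
 \left|\int\bigl(u_j[z\psi]\otimes D\zeta+\zeta\,u_j[p\psi]\bigr)\dd y
 \right|
 \leq C_\psi\left(\int\zeta^2\,u_j\bigl[|D\psi|^2\bigr]\dd y\right)^{1/2}.
\]
By Step~2 this inequality also holds with $u$ in place of $u_j$. Put
$\rho=u[|D\psi|^2]\in L^1$. The Riesz theorem gives a matrix field
$\beta\in L^2(\rho\dd y)$ with $Du[z\psi]=u[p\psi]+\beta\rho$ in
distributions. Since $\beta\rho\in L^1$, we conclude that
\begin{equation}\label{eq:slope}
 u[z\psi]\in W^{1,1}(\R^2;\R^2),\qquad
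 Du[z\psi]=u[p\psi]\quad\text{a.e. on }\{\rho=0\}.
\end{equation}

\smallskip
\emph{Step 4: isolating one sheet.}
Let $B\subset\R^6$ be an open ball with rational centre and radius, let
$2B$ be the concentric ball of twice the radius, and let $m\geq1$ be an
integer. Set
\[
 E=E_{B,m}:=\{y:\ \sigma_y\llcorner2B=m\,\delta_{w(y)}
 \text{ for some }w(y)\in B\}.
\]
This set is Borel, because it is described by
$\sigma_y(2B)=\sigma_y(B)=m$ and
$m\int_B|w|^2\dd\sigma_y=|\int_Bw\dd\sigma_y|^2$. Every atom of
$\sigma_y$ is isolated. By \eqref{eq:slices}, the countably many sets
$E_{B,m}\times B$ therefore cover $V$-almost all of $O$.

Choose $\psi\in C_c^1(2B)$ equal to one on $B$, and put $f=u[z\psi]/m$.
For $y\in E$ we have $\rho(y)=0$ and $w(y)=(f(y),u[p\psi](y)/m)$. Hence
\eqref{eq:slope} gives $f\in W^{1,1}$ and
\[
 w(y)=\bigl(f(y),Df(y)\bigr)\qquad\text{for a.e. }y\in E.
\]
By the Lusin property, $E$ is, up to a null set, a disjoint union of
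Borel sets $E_i$ on which $w=(f_i,Df_i)$ with $f_i\in C^1(\R^2;\R^2)$.
Since $J(f_i,Df_i)\dd y$ is the area element of the graph of $f_i$,
formula \eqref{eq:slices} becomes
\[
 V\llcorner(E\times B)
 =m\sum_i\mathbf v\bigl(\operatorname{graph}f_i|_{E_i}\bigr).
\]
This varifold is integral, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit $W_T$ exists by \eqref{eq:dissipation}, and
$\varepsilon(s)\to0$ as $s\nearrow T$. By \eqref{eq:tv}, the measures
$\mu_t$ are Cauchy in total variation, so they converge to a finite
nonnegative Radon measure $\mu_T$.

By \eqref{eq:var}, $\Var_t(\Phi)$ converges for every $\Phi\in C_c^2$.
All $\Var_t$ are carried by the compact set $\Sph^3\times G(4,2)$ and
have mass $\mu_t(\Sigma)\leq W(0)$. Uniform approximation therefore gives
convergence for every continuous $\Phi$. The limit is a positive linear
functional, hence a uniquely determined varifold $\Var_T$. It is integral
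by Lemma~\ref{lem:integral}, applied along any one sequence
$t_j\nearrow T$. Letting $t\nearrow T$ in
\eqref{eq:tv}--\eqref{eq:var} proves \eqref{eq:main-rates} and
\eqref{eq:varifold-rate}.

Finally, let $X\in C_c^1(\R^4;\R^4)$. Equations \eqref{eq:divergence} and
\eqref{eq:gauss-bonnet} give
$|\delta\Var_t(X)|\leq2\sqrt{W(t)}\,\lVert X\rVert_{L^2(\lambda_t)}$.
Both sides converge as $t\nearrow T$, so
\[
 |\delta\Var_T(X)|\leq2\sqrt{W_T}\,\lVert X\rVert_{L^2(\lambda_T)}.
\]
The Riesz theorem represents $-\delta\Var_T$ by a field
$H^{\R^4}_{\Var_T}\in L^2(\lambda_T;\R^4)$ of norm at most $2\sqrt{W_T}$.
This is \eqref{eq:main-curvature}.
\end{proof}

\begin{remark}[Weighted and infinite-time criteria]
Convergence to an integral varifold used only bounded energy and the
finiteness of $\int_0^T\!\int_\Sigma|v|e\dd\mu_t\dd t$. The latter also
holds under the two other criteria of
\cite[Propositions~4.2 and~4.4]{AJ}. Put $\mathcal D=-W'$ and
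$\mathcal B=\int_\Sigma(1+h^2)|A^0|^{-4}\dd\mu_t$. Since
$e^2=2+\frac12h^2+|A^0|^2\leq3(1+h^2)+|A^0|^4$, Cauchy--Schwarz gives
\[
 \int_\Sigma|v|e\dd\mu_t\leq\sqrt{\mathcal D\,(3\mathcal B+W(0))}.
\]
This is integrable if $T<\infty$ and
$\sqrt{\mathcal D\mathcal B}\in L^1(0,T)$. It is also integrable if
$T=\infty$, $|A^0|^2\geq c_0$, and $\sqrt{\mathcal D}\in L^1(0,\infty)$,
because $\mathcal B$ is then bounded.
\end{remark}

\end{document}
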